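\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\setenumerate{label=\textup{(\roman*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\logdisc}{\nabla_{\log}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\js}{js}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\tr}{tr}

\title{Brownian monodromy around logarithmic discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Loops around the logarithmic discriminant permute the critical points of a likelihood function. Numerical solvers rely on such loops, and their analysis assumes that the permutations are uniformly distributed. We prove this for Brownian loops and the scattering equations of $m$ particles: a loop of duration polynomial in $m$ induces a nearly uniform permutation of all $(m-3)!$ solutions. The same holds for dense polynomial systems. For an arbitrary hyperplane arrangement, each individual critical point is randomized in polynomial time.
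\end{abstract}

\section{Introduction}

Let $\ell_0,\dots,\ell_n$ be affine-linear functions on $\CC^d$ defining an essential arrangement $\mathcal A$ with complement $X$. For exponents $u\in\PP^n$, the critical points of $\mathcal L_u=\sum_i u_i\log\ell_i$ are the solutions $x\in X$ of
\begin{equation}\label{eq:crit}
\sum_{i=0}^n \frac{u_i}{\ell_i(x)}\,\frac{\partial \ell_i}{\partial x_k}\,=\,0,\qquad k=1,\dots,d.
\end{equation}
For general $u$ there are $r=|\chi(X)|$ solutions, all non-degenerate \cite{OT,Huh}. We assume $r\ge1$, and we call $u$ \emph{regular} if it has $r$ non-degenerate solutions. Solutions collide over the logarithmic discriminant $\logdisc$ of Kayser, Kretschmer and Telen \cite{KKT}. Continuing the solutions along a loop of regular exponents permutes them. Our subject is the distribution of this permutation when the loop is random.

In particle physics, \eqref{eq:crit} are the scattering equations \cite{CHY}. There $X=\mathcal M_{0,m}$ is the complement of the hyperplanes $x_i=0$, $x_i=1$, $x_i=x_j$ in $\CC^{m-3}$. We have $n+1=m(m-3)/2$ and $r=(m-3)!$.

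\begin{exa}\label{ex:intro}
For $m=5$ there are two solutions. They are exchanged by a small loop around the quartic $\logdisc\subset\PP^4$ computed in \cite{KKT}. For $m=10$ there are $5040$ solutions over a parameter space of dimension $34$. They have more than $10^{16000}$ permutations.
\end{exa}

In algebraic statistics, \eqref{eq:crit} are the likelihood equations of a linear model. In both fields, a standard way of solving them is the \emph{monodromy method}: starting from one solution, one discovers the others by following random loops \cite{DHJLLS,ST}. Duff, Hill, Jensen, Lee, Leykin and Sommars \cite{DHJLLS} show that the expected number of tracked paths is linear in $r$, under the assumption that random loops give uniformly distributed permutations. They leave the actual distribution open. The monodromy \emph{group} has been determined for many families of equations \cite{Harris,Esterov}, and it can be computed numerically \cite{HRS}. However, the group does not tell us how long a loop has to be. We are not aware of an earlier polynomial bound on this, for any model of random loops and any family with exponentially many solutions.

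We use Brownian loops for the Fubini--Study metric on $\PP^n$. To state the results, let $\kappa\geq 1$ be the ratio between the largest and the smallest nonzero modulus of a maximal minor of the coefficient matrix of $1,\ell_0,\dots,\ell_n$. For $\mathcal M_{0,m}$ this matrix is totally unimodular, so $\kappa=1$. For rational coefficients, $\log\kappa$ is polynomial in the bit size.

\begin{thm}[\ref{thm:M0m}, \ref{thm:family}, \ref{ex:dense}, \ref{thm:arr}]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\varepsilon\le 1/2$ and let $\sigma$ be the monodromy of a Brownian loop of duration $T$, based at any regular parameter.
\begin{enumerate}
\item For the scattering equations with $m\ge5$ and $T\ge m^C\log(1/\varepsilon)$, the law of $\sigma$ is within total variation distance $\varepsilon$ of the uniform law on the symmetric group $\mathfrak S_{(m-3)!}$.
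\item For the family of all systems of $d$ polynomials of degree $D\ge2$ in $d$ variables, with its $n+1$ coefficients as parameters, the same holds on $\mathfrak S_{D^d}$ when $T\ge n^C\log(1/\varepsilon)$.
\item For any arrangement $\mathcal A$ and $T\ge(n+1+\log\kappa)^C\log(1/\varepsilon)$, any two critical points $x,x'$ satisfy $|r\cdot\Pr(\sigma(x)=x')-1|\le\varepsilon$.
\end{enumerate}
\end{thm}

By Dixon's theorem \cite{Dixon}, two uniform permutations generate a transitive group with probability $1-o(1)$. Hence two independent loops as in (i) produce all $r$ solutions from a single one, using $2r$ paths, with probability at least $1-2\varepsilon-o(1)$. Some change from the triangles used in practice is necessary: a random polygon needs at least $r/m^{O(1)}$ vertices to have nearly uniform monodromy (Remark~\ref{rem:polygon}). Theorem~\ref{thm:main} bounds the duration of the loop. It makes no claim about the bit complexity of tracking it, and we do not optimize $C$.

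The proof has three ingredients. The first is a lower bound for the spectral gap of a branched cover in which the degree enters only through its logarithm. It compares the Laplace equation with a complex Monge--Amp\`ere equation. This idea comes from the work of Guo, Phong, Song and Sturm \cite{GPSS} and of Guedj and T\^o \cite{GT} on Green's functions. Their constants depend on the dimension in an unspecified way, whereas we need polynomial dependence. The second ingredient is a study of Brownian motion near the discriminant. We show that in unit time it swaps many disjoint pairs of solutions according to independent fair coins. The third is the entropy method of Morris \cite{Morris}, which passes from pairs of cards to a whole deck.

Section~\ref{sec:def} defines Brownian monodromy. Section~\ref{sec:gap} bounds the spectral gap, and Section~\ref{sec:arr} deduces part (iii). Section~\ref{sec:fam} states a general criterion for uniform monodromy and describes the discriminant locally. The criterion is proved in Sections~\ref{sec:coll} and~\ref{sec:shuffle}. In Section~\ref{sec:M0m} we verify it for $\mathcal M_{0,m}$.

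\medskip
\textbf{Notation.} The letters $c,C$ denote positive absolute constants. Each family of equations comes with a size parameter $S\ge\max(2,n)$, and $K$ denotes a quantity of the form $S^C$ which may increase from line to line. A polynomial has \emph{size $K$} if its degree and its number of variables are at most $K$ and its coefficients have modulus at most $e^K$. This notion is stable under derivatives, substitutions, and determinants of order at most $K$. By Gelfond's inequality, it also passes from an integer polynomial to its integer factors. We write $|\cdot|$ for the Euclidean norm.

\section{Definition of Brownian monodromy}\label{sec:def}

Let $\omega=dd^c\log|u|^2$ be the Fubini--Study form, normalized so that $\nu=\omega^n$ is a probability measure on $\PP^n$. The \emph{area} of a subset of a hypersurface is the integral of $\omega^{n-1}$, so the area of the whole hypersurface is its degree. \emph{Brownian motion} $(B_t)$ is the diffusion with generator $\triangle=\tr_\omega dd^c$. At the origin of a standard affine chart, $\triangle=\sum_i\partial_{\zeta_i}\partial_{\bar\zeta_i}$. A \emph{bridge} of duration $T$ is Brownian motion conditioned on $B_0$ and $B_T$. It is a \emph{loop} if these points agree.

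The eigenvalues of $-\triangle$ are $k(k+n)$, with multiplicities at most $(n+1)^{2k}$. Hence the heat kernel with respect to $\nu$ satisfies $|p_t-1|\le\sum_{k\ge1}(n+1)^{2k}e^{-tk(n+1)}$. In particular,
\begin{equation}\label{eq:base}
0.9\,\le\, p_t(u,u')\,\le\, 1.1\qquad\text{for }t\ge2 .
\end{equation}

A \emph{cover} is a dominant morphism $\pi\colon Y\to\PP^n$ from an irreducible variety of dimension $n$. Let $b$ be its degree, and let $Y^\circ\to\mathcal U$ be a restriction to Zariski open sets which is an unbranched covering of degree $b$. In our applications $\mathcal U$ is the set of regular parameters. We fix a smooth projective compactification $\bar Y$ of $Y^\circ$ to which $\pi$ extends. We write $\omega$ also for $\pi^*\omega$, and $\mu=\omega^n/b$ is a probability measure on $\bar Y$.

Almost surely, Brownian motion does not hit a hypersurface on which it does not start. A bridge between $u,u'\in\mathcal U$ therefore induces a random bijection between the fibers of $Y^\circ$ over $u$ and $u'$. This is its \emph{monodromy}. The lift of $(B_t)$ is Brownian motion on $(Y^\circ,\omega)$. Its heat kernel $q_t$ with respect to $\mu$ satisfies
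\[
\sum_{\pi(z')=u'}q_t(z,z')\,=\,b\,p_t(\pi(z),u').
\]
In particular $q_t$ is bounded, so the spectrum of $\triangle$ on $Y^\circ$ is discrete. Since $Y^\circ$ is connected, the eigenvalue $0$ is simple. The next eigenvalue $\lambda=\lambda(Y)>0$ of $-\triangle$ is the \emph{spectral gap}.

\begin{lemma}\label{lem:mix}
Let $z,z'\in Y^\circ$. The monodromy $\sigma$ of a bridge of duration $T\ge4$ from $\pi(z)$ to $\pi(z')$ satisfies $|b\cdot\Pr(\sigma(z)=z')-1|\le 5b\,e^{-\lambda(T-4)}$.
\end{lemma}

\begin{proof}
The probability equals $q_T(z,z')/(b\,p_T(\pi(z),\pi(z')))$. We have $\|q_2(z,\cdot)\|_2^2=q_4(z,z)\le2b$. The spectral theorem gives $|q_T-1|\le2b\,e^{-\lambda(T-4)}$. Averaging over a fiber gives the same bound for $|p_T-1|$. Now use \eqref{eq:base}.
\end{proof}

\section{The spectral gap of a cover}\label{sec:gap}

In this section we bound $\lambda(Y)$ from below. Recall that a quasi-plurisubharmonic function $\psi$ is \emph{$\omega$-psh} if $\omega+dd^c\psi\ge0$; see \cite{GZ} for the basic properties. The hypothesis of the next theorem is the one defining Tian's $\alpha$-invariant \cite{Tian}.

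\begin{thm}\label{thm:gap}
Let $\alpha>0$, and suppose that $\int e^{-\alpha\psi}d\mu\le \Gamma$ for all $\omega$-psh functions $\psi$ on $\bar Y$ with $\sup\psi=0$. Then
\[
\lambda(Y)\,\ge\,\min\Big\{1,\ \frac{\alpha}{3\log(20\,b\,\Gamma)}\Big\}.
\]
\end{thm}

\begin{proof}
Assume $\lambda\le1$, and let $f$ be a real eigenfunction with eigenvalue $\lambda$. Changing its sign, we may assume that $\Omega=\{f>0\}$ has measure at most $1/2$. Put $f_+=\max(f,0)$ and normalize $\int f_+\,d\mu=1$. Then $\|f\|_1=2$, and $q_2\le1.1\,b$ gives $\|f\|_\infty\le 2.2\,e^{2\lambda}b\le20b$.

Since $f$ is real analytic on $Y^\circ$, the closure of $\Omega$ in $\bar Y$ has measure at most $1/2$ as well. Choose a smooth function $\chi\ge0$ on $\bar Y$ with $\chi\ge3/2$ on $\Omega$ and $\int\chi\,d\mu=1$. Fix a K\"ahler form $\omega_0$ on $\bar Y$ and let $\omega_s=\omega+s\omega_0$ for $0<s\le1$. By Yau's theorem \cite{Yau}, every smooth positive volume form of mass $\int\omega_s^n$ is the volume form of a K\"ahler metric in the class of $\omega_s$. We can thus solve
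\[
(\omega_s+dd^c\psi_s)^n\,=\,\chi\,\omega^n+(\omega_s^n-\omega^n),\qquad\sup\psi_s=0 .
\]
On $\Omega$, the AM-GM inequality gives $\tr_\omega(\omega_s+dd^c\psi_s)\ge n(3/2)^{1/n}\ge n+1/3$. That is,
\begin{equation}\label{eq:drift}
\triangle\psi_s+s\,\tr_\omega\omega_0\,\ge\,1/3\qquad\text{on }\Omega .
\end{equation}

Kato's inequality says that $\triangle f_+\ge-\lambda f_+$ weakly on $Y^\circ$. Since $\psi_s\le0$, integration by parts yields
\begin{equation}\label{eq:parts}
\int f_+\,\triangle\psi_s\,d\mu\,\le\,\lambda\int f_+\,|\psi_s|\,d\mu .
\end{equation}
To justify this, insert compactly supported cutoff functions on $Y^\circ$ which tend to $1$ and whose Dirichlet energy tends to $0$. Such functions exist on $\mathcal U$, whose complement has real codimension at least two, and we pull them back. The error terms vanish in the limit, because $f_+$ and $\psi_s$ are bounded and have finite energy. The functions $\triangle\psi_s$ and $\tr_\omega\omega_0$ are integrable, as their products with $\omega^n$ are smooth on $\bar Y$.

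Along a sequence $s\to0$, the $\psi_s$ converge in $L^1$ to an $\omega$-psh function $\psi$ with $\sup\psi=0$. We combine \eqref{eq:drift}, \eqref{eq:parts} and Jensen's inequality for the probability measure $f_+\mu$:
\[
\frac13\,\le\,\lambda\int f_+|\psi|\,d\mu\,\le\,\frac\lambda\alpha\log\int f_+\,e^{-\alpha\psi}d\mu\,\le\,\frac\lambda\alpha\log(20\,b\,\Gamma).\qedhere
\]
\end{proof}

We will check the hypothesis using a rational parametrization of $Y$. The starting point is a standard estimate on $\PP^n$, for which we need explicit constants.

\begin{lemma}\label{lem:Pn}
An $\omega$-psh function $\phi$ on $\PP^n$ with $\sup\phi=0$ satisfies $\int e^{-\phi/2}d\nu\le2n$. A nonzero $Q\in\ZZ[t_1,\dots,t_n]$ of degree at most $D\geq 1$ satisfies $\nu(|Q|\le e^{-L})\le2n\sqrt{n+1}\,e^{-L/D}$.
\end{lemma}

\begin{proof}
Let $n=1$, and let $[z,a]\le1$ be the chordal distance. Then $\phi(z)=c_0+\int\log[z,a]^2\,d\varsigma(a)$ for a probability measure $\varsigma$, and $\sup\phi=0$ forces $c_0\ge0$. Jensen's inequality gives $\int e^{-\phi/2}d\nu\le\int[z,a]^{-1}d\nu(z)=2$. For $n>1$, apply this to the lines through a point where $\phi=0$. The conditional law of $\nu$ on such a line has density at most $n$.

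For the second claim, use $\phi=D^{-1}\log|Q|^2-\log(1+|t|^2)$. Its supremum is at least $-\log(n+1)$, because $|Q|\ge1$ somewhere on the unit torus.
\end{proof}

\begin{dfn}
A function $\xi$ on $Y$ is \emph{tame} if $\mu(\xi>L)\le e^{K-L/K}$ for all $L\ge0$. A \emph{chart} is a birational map $\varphi\colon\CC^n\dashrightarrow Y$ together with a vector $P$ of polynomials of size $K$ such that $\pi\circ\varphi=[P]$. The \emph{depth} of $t$, or of $\varphi(t)$, in this chart is $\max\{1,\log|t|,-\log|P(t)|\}$.
\end{dfn}

A sum of $K$ tame functions is tame. At points of depth at most $N$, the map $[P]$ stretches lengths, and hence volumes, by a factor at most $e^{KN}$.

\begin{lemma}\label{lem:transfer}
Consider at most $e^K$ charts such that the minimum of their depths is tame. If $\nu(\xi\circ\varphi>L)\le e^{K-L/K}$ for each of these charts and all $L\geq 0$, then $\xi$ is tame.
\end{lemma}

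\begin{proof}
For $N\ge1$ we have $\mu(\xi>L)\le e^{K-N/K}+e^{KN-L/K}$. Take $N=\max\{1,L/(2K^2)\}$.
\end{proof}

\begin{prop}\label{prop:chart}
Suppose that $b\le e^K$ and that $Y$ has a chart whose depth is tame. Then $-\psi$ is tame, uniformly for all $\omega$-psh functions $\psi$ on $\bar Y$ with $\sup\psi=0$. Consequently, $\lambda(Y)\ge1/K$.
\end{prop}

\begin{proof}
The function $\Psi(u)=\max_{\pi(z)=u}\psi(z)$ on $\mathcal U$ extends to an $\omega$-psh function on $\PP^n$ with supremum $0$. By Lemma~\ref{lem:Pn}, we have $\Psi\ge-2\log(8n)$ on a set of measure $3/4$. Since $b\le e^K$, there is also a set of measure $3/4$ over which the entire fiber has depth at most $K$. Hence some point $t_0$ of depth at most $K$ satisfies $\psi(\varphi(t_0))\ge-K$.

Let $D=\deg P$. The function $\phi=D^{-1}(\psi\circ\varphi+\log|P|^2)-\log(1+|t|^2)$ satisfies $D\phi\le\psi\circ\varphi+K$. Being bounded above, it extends to an $\omega$-psh function on $\PP^n$. Moreover, $\sup\phi\ge\phi(t_0)\ge-K$. Lemma~\ref{lem:Pn} gives $\nu(\psi\circ\varphi<-L)\le e^{K-L/K}$, so $-\psi$ is tame by Lemma~\ref{lem:transfer}. Theorem~\ref{thm:gap} now applies with $\alpha=1/K$ and $\Gamma=e^K$.
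\end{proof}

\section{Arbitrary arrangements}\label{sec:arr}

We return to \eqref{eq:crit} and put $S=n+1+\log\kappa$. The pairs $(u,x)\in\PP^n\times X$ satisfying \eqref{eq:crit} form the likelihood correspondence $Z$. It is a projective bundle over $X$, and a cover of $\PP^n$ of degree $r\le2^{n+1}$.

\begin{thm}\label{thm:arr}
For every arrangement we have $\lambda(Z)\ge1/K$.
\end{thm}

By Lemma~\ref{lem:mix}, this implies Theorem~\ref{thm:main}(iii). For the proof, we need to know that critical points rarely come close to the boundary. For non-empty $F\subseteq\{0,\dots,n\}$ let $u_F=\sum_{i\in F}u_i$, and let $\eta(u)=\min\{1,\min_F|u_F|/|u|\}$. A union bound gives $\nu(\eta\le\epsilon)\le2^{n+1}n\,\epsilon^2$, so $-\log\eta$ is tame.

\begin{lemma}\label{lem:boundary}
Every solution $x$ of \eqref{eq:crit} satisfies $\big|\log|\ell_i(x)|\big|\le K(1-\log\eta(u))$ for all $i$.
\end{lemma}

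\begin{proof}
Put $\ell_\infty=1$, $u_\infty=-\sum_iu_i$ and $E=\{0,\dots,n,\infty\}$. Go through $E$ in order of increasing $|\ell_e(x)|$ and keep each form which is independent of the previous ones. This gives a basis $\ell_{b_0},\dots,\ell_{b_d}$. Write $\ell_e=\sum_{k\le k(e)}c_{ek}\ell_{b_k}$ with $c_{e,k(e)}\ne0$. By Cramer's rule $|c_{ek}|\le\kappa$. At the point $x$ we have
\begin{equation}\label{eq:greedy}
1\le|\ell_e/\ell_{b_{k(e)}}|\le(d+1)\kappa,\qquad |t_j|\le1\quad\text{for }t_j=\ell_{b_{j-1}}/\ell_{b_j}.
\end{equation}
In the homogeneous coordinates $\ell_{b_0},\dots,\ell_{b_d}$, the equations \eqref{eq:crit} read
\begin{equation}\label{eq:homog}
\sum_{e\in E}u_e\,c_{ek}\,\ell_{b_k}/\ell_e\,=\,0,\qquad k=0,\dots,d.
\end{equation}
Fix $1\le j\le d$ and add these equations for $k<j$. An index $e$ with $k(e)<j$ contributes exactly $u_e$. Such indices form a non-empty proper subset of $E$, so their total contribution is $\pm u_F$ for some $F$. Any other index contributes at most $d\kappa|t_j||u_e|$ in modulus. Hence $|t_j|\ge\eta(u)/(2d\kappa\sqrt{n+1})$. Together with \eqref{eq:greedy}, this bounds all ratios $\ell_e/\ell_{e'}$, and in particular $\ell_i/\ell_\infty$.
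\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
Choose $d$ of the $\ell_i$ as affine coordinates $x_1,\dots,x_d$. The remaining forms $\ell_e$ then have coefficients of modulus at most $\kappa$. For these, put $u_e=y_e\ell_e(x)$. By \eqref{eq:crit}, the exponent of $x_k$ equals $-x_k\sum_ey_e\,\partial\ell_e/\partial x_k$. Setting one $y_{e_0}$ equal to $1$ gives a chart of degree two with coordinates $(x,y)$. We have $y_e=u_e\ell_{e_0}/(u_{e_0}\ell_e)$ and $|P|\ge|\ell_{e_0}(x)|$. By Lemma~\ref{lem:boundary}, the depth is at most $K(1-\log\eta)$. It is therefore tame, and Proposition~\ref{prop:chart} applies.
\end{proof}

\begin{exa}
The term $\log\kappa$ cannot be dropped. Take $\mathcal A=\{0,1,R\}\subset\CC$ and let $R\to\infty$. For general $u$, one critical point stays bounded and the other grows like $R$. The variance of $f=\min\{1,\log^+|x|/\log R\}$ on $Z$ thus tends to $1/4$. The fibers of $Z\to X$ are lines, so the energy of $f$ on $Z$ is a constant times its energy on $\CC$. Hence $\lambda(Z)=O(1/\log R)$.
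\end{exa}

\section{Linear families and their discriminants}\label{sec:fam}

In this section we state the criterion behind parts (i) and (ii) of Theorem~\ref{thm:main}. Let $g$ and the entries of a $d\times(n+1)$ matrix $A(x)$ be integer polynomials of size $S$. We consider the equations $F(u,x)=A(x)u=0$ on $X=\CC^d\setminus V(g)$. Let $Z\subset\PP^n\times X$ be their zero set, and assume that a general $u$ has $r$ solutions, where $2\le r\le e^S$. Put
\[
H(u,x)=\det\frac{\partial F}{\partial x},\qquad \dep(x)=\max\{1,\log|x|,-\log|g(x)|\},
\]
\[
A_2(x,v,s)=\begin{pmatrix}A(x)\\ (A(x+sv)-A(x))/s\end{pmatrix}.
\]
The matrix $A_2$ is polynomial in $s$, so it makes sense for $s=0$. We call $u$ \emph{simple} if it has $r-2$ solutions of multiplicity one and one solution of multiplicity two.

\begin{dfn}\label{def:adm}
The family is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=(A\arabic*)]
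\item If $\dep(x),\dep(x+sv)\le N$ and $\max_k|v_k|=1$, then $A_2(x,v,s)$ has a $2d\times2d$ minor of modulus at least $e^{-SN}$.
\item On $Z$ we have $\mu(\dep(x)>L)\le e^{S-L/S}$ for all $L\ge0$.
\item The simple parameters whose $r-1$ isolated solutions satisfy $\dep(x)\le S$ have area at least $r/S$.
\item At most $Sr$ points $(u,x)\in Z$ have $u$ on a general line and $x$ on a general hyperplane.
\end{enumerate}
\end{dfn}

Condition (A1) says that any two points, possibly infinitely near, impose independent conditions on $u$. It implies that $Z$ is a projective bundle over $X$. Thus $Z$ is a smooth cover, and (A2) makes sense.

\begin{thm}\label{thm:family}
For an admissible family and $0<\varepsilon\le1/2$, the monodromy of a bridge of duration $T\ge K\log(1/\varepsilon)$ between any two regular parameters is within total variation distance $\varepsilon$ of a uniformly random bijection.
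\end{thm}

\begin{exa}\label{ex:dense}
The family in Theorem~\ref{thm:main}(ii) is admissible with $g=1$, $r=D^d$ and $S=n^{C}$. For (A1), use the coefficients of $1$ and $x_k$, where $|v_k|=1$. The count in (A4) is $dD^{d-1}$ by B\'ezout's theorem. Classically, the discriminant has degree $d(d+1)(D-1)D^{d-1}\ge r$, and its general point is simple.

Now replace the Euclidean norm on coefficients by the $U(d+1)$-invariant Bombieri--Weyl norm. This changes volumes and areas by a factor at most $e^{n^{O(1)}}$. For the new norm, a random root of a random system is uniformly distributed on $\PP^d$. The same is true if the system is drawn from the discriminant. In both cases $|x|>e^L$ has probability at most $d\,e^{-2L}$. This gives (A2) and (A3).
\end{exa}

From now until the end of Section~\ref{sec:shuffle} the family is admissible. By (A1), the set $Z_2$ of triples $(u,x,x')$ with $x\ne x'$ and $(u,x),(u,x')\in Z$ is a projective bundle over the complement of the diagonal in $X^2$. Hence $n\ge2d$, and $Z_2$ is a cover of degree $r(r-1)$.

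We define charts on $Z_2$. Choose an index $k$, a set $I$ of $2d$ columns whose minor $\mathsf m_I$ in $A_2$ is not identically zero, and a column $j\notin I$. Write $x'=x+sv$ with $v_k=1$ and set $u_j=1$. The coordinates $t$ are $x$, $s$, the other $v_i$, and the other $u_l$ with $l\notin I$. By Cramer's rule, $P=\mathsf m_I\cdot u$ is a vector of integer polynomials in $t$. We call these the \emph{pair charts}. There are at most $e^K$ of them. Choosing $k$, $I$, $j$ to maximize $|v_k|$, $|\mathsf m_I|$, $|u_j|$ in turn, we obtain from (A1):
\begin{itemize}
\item[($*$)] If $v\neq0$, $A_2(x,v,s)u=0$ and $\dep(x),\dep(x+sv)\le N$, then these data are represented by a point of depth at most $KN$ in some pair chart.
\end{itemize}
Let $1\le a\le K$ bound the degree of $H$ in $x$, and put $\|H\|^2=|H|^2\,|u|^{-2d}(1+|x|^2)^{-a}$.

\begin{prop}\label{prop:pairs}
We have $\lambda(Z_2)\ge1/K$. On $Z$, the function $-\log\|H\|$ is tame, and so is $-\psi$ for every $\omega$-psh function $\psi$ on $\bar Z$ with $\sup\psi=0$.
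\end{prop}

\begin{proof}
Both projections $Z_2\to Z$ preserve $\mu$. By (A2) and ($*$), the minimal depth among the pair charts is tame. By Lemmas~\ref{lem:Pn} and~\ref{lem:transfer}, $-\log|Q(x,x')|$ is then tame for every nonzero integer polynomial $Q$ of size $K$.

Fix one pair chart. Both $s=x_k'-x_k$ and $s^d\mathsf m_I$ are such polynomials. The depth in this chart is at most $K$ times
\[
\dep(x)+\dep(x')+\log^+\frac1{|s|}+\log^+\frac1{|s^d\mathsf m_I|}+\log\frac{|u|}{|u_j|},
\]
so it is tame. Proposition~\ref{prop:chart} gives the bound on $\lambda(Z_2)$. It also gives the claim on $\psi$, by pulling back to a model $\bar Z_2$ which dominates $\bar Z$. Finally, $J(t)=H(P(t),x)$ is a nonzero integer polynomial, so $-\log|J|$ is tame. It differs from $-\log\|H\|$ by at most $K$ times the depth.
\end{proof}

Next we show that a large part of the discriminant consists of folds which are not too close to any other branching. We need a version of Lemma~\ref{lem:Pn} on hypersurfaces.

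\begin{lemma}\label{lem:res}
Fix a chart and nonzero $J,Q\in\ZZ[t_1,\dots,t_n]$ of size $K$. The points of depth at most $K$ with $J=0$ and $0<|Q|\le e^{-L}$ map to a subset of $\PP^n$ of area at most $e^{K-L/K}$.
\end{lemma}

\begin{proof}
We may assume that $J$ is irreducible and does not divide $Q$. It suffices to bound the Euclidean area of the set in $\CC^n$. This is the sum over $i$ of the volumes, with multiplicities, of its projections forgetting $t_i$. If $J$ does not involve $t_i$, that volume is zero. Otherwise the multiplicity is at most $\deg J$, and the resultant $R=\operatorname{Res}_{t_i}(J,Q)$ is a nonzero integer polynomial of size $K$. It is a combination of $J$ and $Q$ with coefficients of size $K$. Hence the projection lies in $\{|R|\le e^{K-L}\}$ and in a ball of radius $e^K$. Apply Lemma~\ref{lem:Pn}.
\end{proof}

\begin{prop}\label{prop:fold}
There is a set $G$ of simple parameters of area at least $r/(2S)$ and a radius $\rho=e^{-K}$ with the following property. For each $u_0\in G$ there is a holomorphic function $\delta$ on the ball of radius $\rho$ around $u_0$ such that:
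\begin{enumerate}
\item In suitable unitary affine coordinates $\zeta$ centered at $u_0$, we have $\delta=\zeta_1+O(|\zeta|^2)$. On the ball, the second derivatives of $\delta$ are at most $e^K$ and $|d\delta-d\zeta_1|\le1/10$.
\item A point of the ball is regular if and only if $\delta\ne0$. A loop in the ball along which $\delta$ has winding number $k$ has monodromy $\tau^k$, where $\tau$ is a transposition depending only on the base point.
\item The two solutions exchanged by $\tau$ satisfy $\|H\|^2\le e^K|\delta|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u_0$ be as in (A3), with $|u_0|=1$ and double solution $x_0$. Let $Q_i$ be the Jacobian determinant with respect to $x$ of the functions $(F_j)_{j\ne i}$ and $H$. The matrix $\partial F/\partial x$ has corank one at $x_0$, so for some $i$ the equations $F_j=0$, $j\ne i$, define a smooth curve. On this curve $F_i$ has a double zero, so $H$ has a simple zero. Thus $Q_i(u_0,x_0)\ne0$. Also $H(u_0,x')\ne0$ at the $r-2$ other solutions $x'$.

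We apply ($*$) with $s=0$ and a kernel vector $v$ of $\partial F/\partial x$, and also with $x_0+sv=x'$. This gives points of depth at most $K$ on the hypersurfaces $H(P(t),x)=0$ in the pair charts. Use Lemma~\ref{lem:res} with $Q=Q_i(P(t),x)$ and $Q=H(P(t),x+sv)$, respectively. After discarding parameters of area at most $r/(2S)$, we have $|Q_i(u_0,x_0)|\ge e^{-K}$ and $|H(u_0,x')|\ge e^{-K}$ for all $x'$. This defines $G$.

All our polynomials have derivatives bounded by $e^K$ near these points, so the implicit function theorem holds on balls of radius $e^{-K}$. The $r-2$ solutions $x'$ extend to such a ball with $|H|\ge e^{-K}$. They stay distinct, since two non-degenerate branches which meet are equal. Moreover, for $|u-u_0|,|w|\le e^{-K}$ we can solve $F_j=0$ $(j\ne i)$, $H=w$ by a holomorphic function $x(u,w)$ with $x(u_0,0)=x_0$. Put $\Phi(u,w)=F_i(u,x(u,w))$. Cramer's rule gives $\partial_w\Phi=\pm w/Q_i$. After shrinking the radius,
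\[
\Phi(u,w)=\Phi(u,0)+w^2\,W(u,w),\qquad e^{-K}\le|W|\le e^K ,
\]
and $w\sqrt W$ is a coordinate on a disc of radius $e^{-K}$. For $\rho$ small, we get two further solutions $w\sqrt W=\pm\sqrt{-\Phi(u,0)}$. They differ from the other $r-2$, because they have smaller $|H|=|w|$. The multiplicities of the isolated solutions add up to at most $r$, so there are no others.

Finally, let $y$ be the left kernel vector of $\partial F/\partial x$ at $(u_0,x_0)$ with $y_i=1$. Differentiating $y^{\mathsf T}F(u,x(u,w))=\Phi(u,w)$ gives $d_u\Phi(u_0,0)=y^{\mathsf T}A(x_0)$. This linear form vanishes on $u_0$, and it has norm at least $e^{-K}$ by (A1). We let $\delta$ be $\Phi(u,0)$ divided by this norm, and shrink $\rho$ once more.
\end{proof}

\section{Collisions near the discriminant}\label{sec:coll}

In this section we find many independent coin flips inside the monodromy of a bridge. A \emph{matching} $M$ on a finite set is a collection of disjoint pairs. Let $c_M$ be the random permutation which swaps each pair of $M$ independently with probability $1/2$.

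\begin{dfn}
Let $0<\gamma\le1$. A random bijection between two $r$-element sets is a \emph{$\gamma$-shuffle} if it has the law of $\beta\circ c_M$ for a random bijection $\beta$ and a random matching $M$, where the coins are fair and independent given $(\beta,M)$, and every pair lies in $M$ with probability at least $\gamma/r$.
\end{dfn}

\begin{prop}\label{prop:shuffle}
The monodromy of a bridge of duration at least $K$ between any two regular parameters is a $(1/K)$-shuffle.
\end{prop}

We fix a time step $h\geq e^{-K}$ with $1/h\in\ZZ$, small enough in terms of the constants in Proposition~\ref{prop:fold} and Lemma~\ref{lem:barrier} below. Let $U\subset\PP^n$ be the set of points with coordinates $(\zeta_1,0,\dots,0)$ and $\sqrt h\le|\zeta_1|\le2\sqrt h$, centered at some $u_0\in G$. By Proposition~\ref{prop:fold}, these normal annuli are disjoint, and the normal exponential map has Jacobian $1+O(e^K\sqrt h)$ on them. Up to this factor, $\nu(U)$ equals $3nh$ times the area of $G$. Therefore
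\begin{equation}\label{eq:tube}
\nu(U)\,\ge\,hr/S .
\end{equation}
Each $u\in U$ comes with a transposition $\tau_u$ of its solutions. Let $\hat U\subset Z$ consist of the two exchanged solutions over each $u\in U$. Then $\mu(\hat U)\ge h/S$. We will use that Brownian motion moves by a distance $\epsilon\leq 1$ within time $h$ with probability at most $Cnh/\epsilon^2$.

\begin{lemma}\label{lem:coin}
Let $B_0=u\in U$ and let $\sigma$ be the monodromy up to time $h$. The law of $(B_h,\sigma)$ is at least $c_1\Lambda_u$, where $c_1>0$ is an absolute constant and $\Lambda_u$ is a probability measure invariant under $\sigma\mapsto\sigma\circ\tau_u$.
\end{lemma}

\begin{proof}
The process $(B_t)$ is the image of Brownian motion on the unit sphere in $\CC^{n+1}$. Write the coordinate corresponding to $\zeta_1$ as $\varrho\,e^{i\theta}$, and let $\tilde u$ collect the other coordinates. The sphere is a warped product with angular term $\varrho^2d\theta^2$. Hence, given the path of $(\varrho,\tilde u)$, the angle $\theta_h\in\RR$ is Gaussian with variance $\frac12\int_0^h\varrho_t^{-2}dt$.

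Let $\mathcal E$ be the event that, up to time $h$, we have $\varrho\in[\sqrt h/2,3\sqrt h]$ and the distance to $u_0$ is at most $h^{1/3}$. It depends only on $(\varrho,\tilde u)$. After rescaling, $\varrho$ is the modulus of a planar Brownian motion, up to errors $O(nh)$ in its coefficients. The second condition fails with probability $O(nh^{1/3})$. So $\Pr(\mathcal E)\ge c$.

On $\mathcal E$ we have $|\delta-\zeta_1|\le e^Kh^{2/3}<|\zeta_1|/2$. Two paths with the same $(\varrho,\tilde u)$ whose angles $\theta_h$ differ by $2\pi k$ have the same endpoint. They form a loop on which $\zeta_1$, and thus $\delta$, has winding number $k$. So their monodromies differ by $\tau_u^k$. On $\mathcal E$ the variance of $\theta_h$ is at least $1/18$, so the law of $\theta_h$ modulo $4\pi$ dominates a constant multiple of the uniform law.
\end{proof}

By \eqref{eq:tube}, a stationary Brownian motion lies in $U$ at $r/S$ or more of the times $jh<1$ on average. We must rule out that a few solutions account for most of these visits. This is where (A4) enters.

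\begin{lemma}\label{lem:barrier}
There is a function $\psi\le\min\{0,\log\|H\|^2\}$ on $Z^\circ$ such that $-\psi$ is tame, and outside a hypersurface $\psi$ is smooth with $\triangle\psi\ge-K$.
\end{lemma}

\begin{proof}
Choose $\bar Z$ so that it also maps to $\PP^d\supset X$, and let $\omega'$ be the pullback of the Fubini--Study form of $\PP^d$. By (A4), $\int\omega^{n-1}\wedge\omega'\le S\int\omega^n$. Siu's inequality \cite[Theorem~2.2.15]{Laz} says that a difference $D_1-D_2$ of nef divisors is big if $D_1^n>nD_1^{n-1}D_2$. So $l\omega-\omega'$ represents a big line bundle for $l=\lceil2nS\rceil$. Take a nonzero section $\mathsf s$ of some $k$-th power of it, and let $\chi=k^{-1}\log\|\mathsf s\|^2$, scaled so that $\sup\chi=0$. Then $dd^c\chi\ge\omega'-l\omega\geq -l\omega$, and $-\chi$ is tame by Proposition~\ref{prop:pairs}.

Put $\psi=\log\|H\|^2+a\chi-K$, where $K$ is such that $\psi\le0$. We have $dd^c\log\|H\|^2\ge-d\cdot\omega-a\,\omega'$. Hence $dd^c\psi\ge-(d+al)\,\omega$. Tameness follows from Proposition~\ref{prop:pairs}.
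\end{proof}

\begin{lemma}\label{lem:return}
There is an integer $1\le V\le K$ with the following property. Start Brownian motion $(z_t)$ on $Z^\circ$ from $\mu$ conditioned on $\hat U$. With probability at least $3/4$, it lies in $\hat U$ at no more than $V$ of the times $h,2h,\dots,1$.
\end{lemma}

\begin{proof}
Let $K_0=S^C$ be large and independent of $h$. Since $-\psi$ is tame and $\mu(\hat U)\ge h/S$, we have $\psi(z_0)\ge-K_0\log(1/h)$ with probability at least $7/8$. Fix such a $z_0$ and put $L=48K_0\log(1/h)$. The process $K_0(2-t)-\psi(z_t)$ is a non-negative supermartingale for $t\le2$. By the maximal inequality, $\psi(z_t)$ reaches $-L$ before time $2$ with probability at most $1/16$.

Now start at any point of $\hat U$. As long as $B_t$ stays in the ball of Proposition~\ref{prop:fold}, the process $\delta(B_t)$ is a planar Brownian motion run at a speed between $1/2$ and $2$. It starts at modulus at most $3\sqrt h$. It therefore reaches modulus $e^{-2L}$ within time $h$ with probability at least $c/L-Cnh/\rho^2\ge c/(2L)$. When this happens, $\psi\le K_0-2L\le-L$ by Proposition~\ref{prop:fold}(iii).

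By the Markov property, the probability of more than $V$ visits without reaching $-L$ is at most $(1-c/(2L))^V$. This is at most $1/16$ for $V=\lceil CL\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shuffle}]
We first consider Brownian motion on $[0,1]$ started from $\nu$. Its \emph{skeleton} consists of the points $B_{jh}$ and the monodromies $\sigma_j$ of the steps $[jh,(j+1)h]$. Call step $j$ a \emph{visit} if $u=B_{jh}\in U$. The two solutions exchanged by $\tau_u$ are \emph{involved} in the visit.

Let $p=c_1/(4V)$. By Lemma~\ref{lem:coin} we can generate the skeleton as follows. At each visit, we \emph{mark} the step with probability $p$. For a marked step we draw $(B_{(j+1)h},\sigma_j')$ from $\Lambda_u$ and set $\sigma_j=\sigma_j'\circ\tau_u^{\epsilon_j}$ with a new fair coin $\epsilon_j\in\{0,1\}$. For an unmarked step we draw from the remaining part of the law. Given the skeleton up to any later time, a visit is marked with probability at most $p/c_1$.

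Call a marked step a \emph{collision} if neither of its two solutions, traced back in time, was involved in an earlier marked step. Until its first involvement in a marked step, the trajectory of a solution does not depend on the coins. So the set of collisions does not depend on the coins, and tracing their pairs back to time $0$ gives a matching $M$. Flipping the coin of a collision composes the total monodromy on the right with the corresponding transposition. The monodromy thus has the form $\beta\circ c_M$.

Condition on step $j$ being a visit. By reversibility and Lemma~\ref{lem:return}, with probability at least $1/2$ each of its two solutions was involved in at most $V$ earlier visits. In that case, none of those visits is marked with probability at least $1-2Vp/c_1=1/2$. Using \eqref{eq:tube}, we obtain
\begin{equation}\label{eq:size}
\EE|M|\,\ge\,\frac1h\cdot\nu(U)\cdot\frac p4\,\ge\,\frac rK .
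\end{equation}

Now cut a bridge from $u$ to $u'$ of duration $T$ into pieces of durations $T-3$, $1$ and $2$, with intermediate points $u_1,u_2$. Relative to the stationary motion above, the middle piece has density $p_{T-3}(u,u_1)p_2(u_2,u')/p_T(u,u')\ge1/2$. This depends only on its endpoints, so the coins remain fair and \eqref{eq:size} loses at most a factor $2$. Given $u_1,u_2$, the pieces are independent. Let $\sigma$ be the monodromy of the first piece. By Proposition~\ref{prop:pairs} and Lemma~\ref{lem:mix} for $Z_2$, if $T\ge K$ then $\sigma$ sends any unordered pair to any unordered pair with probability at least $1/(r(r-1))$. Since $c_M\circ\sigma=\sigma\circ c_{\sigma^{-1}M}$, the matching $\sigma^{-1}M$ has the required property.
\end{proof}

\section{Uniform permutations from shuffles}\label{sec:shuffle}

This section completes the proof of Theorem~\ref{thm:family}. We adapt the argument of Morris \cite{Morris}, whose main theorem has somewhat different hypotheses.

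\begin{prop}\label{prop:morris}
Let $\sigma_1,\dots,\sigma_t\in\mathfrak S_r$ be independent, and suppose that all $\sigma_i$ and $\sigma_i^{-1}$ are $\gamma$-shuffles. If $t\ge C\gamma^{-2}\log^4(2r/\gamma)$, then $\sigma_t\circ\dots\circ\sigma_1$ is within total variation distance $1/4$ of uniform.
\end{prop}

Write $\Ent$ for entropy relative to the uniform law. It is convex and invariant under bijections. By Pinsker's inequality, the total variation distance to uniform is at most $\sqrt{\Ent/2}$. For $x,y\ge0$ let
\[
\js(x,y)=\tfrac x2\log x+\tfrac y2\log y-\tfrac{x+y}2\log\tfrac{x+y}2 .
\]
This function is non-negative and convex. For probability vectors, put $\js(p,q)=\sum_a\js(p_a,q_a)$. If $p$ is a law on a set with at most $r$ elements, then by \cite[Section~2]{Morris}
\begin{equation}\label{eq:js}
\js(p,\mathrm{unif})\,\ge\,c\,\Ent(p)/\log r .
\end{equation}

\begin{lemma}\label{lem:half}
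Let $\xi=(\xi_1,\dots,\xi_s)$ be a random tuple of distinct elements, with $s\le r/2+1$. An independent $\gamma$-shuffle $\sigma$ satisfies $\Ent(\sigma\xi)\le(1-c\gamma/\log r)\Ent(\xi)$.
\end{lemma}

\begin{proof}
By convexity we may condition on $(\beta,M)$, and then drop $\beta$. Let $p=p^{(k)}$ be the law of $\xi_k$ given $\xi_1,\dots,\xi_{k-1}$. It lives on the set $R$ of remaining elements, and $|R|\ge r/2$. The chain rule says $\Ent(\xi)=\sum_k\EE\Ent(p^{(k)})$.

In the chain rule for $c_M\xi$, the $k$-th term can only increase if we condition on $\xi_1,\dots,\xi_{k-1}$ and on the coins of all pairs containing one of them. The remaining coins average $p$ over the pairs of $M$ inside $R$. This lowers $\Ent(p)$ by $2\js(p_a,p_b)$ for each such pair $\{a,b\}$. On average over $M$, the decrease is at least
\[
\frac\gamma r\sum_{a,b\in R}\js(p_a,p_b)\,\ge\,\frac{\gamma|R|}r\js(p,\mathrm{unif}).
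\]
Now apply \eqref{eq:js} and sum over $k$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $\xi\in\mathfrak S_r$ be random and let $M$ be an independent uniform matching with $s$ pairs, where $2s\le r/2+1$. Then $\EE\Ent(c_M\circ\xi\mid M)\le(1-cs/(r\log r))\Ent(\xi)$.
\end{lemma}

\begin{proof}
Passing to inverses, we may consider $\xi\circ c_M$ instead. Let $a_1,\dots,a_r$ be a uniformly random ordering. Let $E_k$ be the expected relative entropy of $\xi(a_k)$, given the ordering and $\xi(a_1),\dots,\xi(a_{k-1})$. Then $\sum_{k<r}E_k=\Ent(\xi)$. Either the odd or the even indices carry half of this sum. Taking the $s$ largest terms in that class gives a set $\mathcal K$ with $\sum_{k\in\mathcal K}E_k\ge(s/r)\Ent(\xi)$. We realize $M$ as the set of pairs $\{a_k,a_{k+1}\}$ for $k\in\mathcal K$, with coins $\epsilon_k$.

For a fixed ordering, $\Ent(\xi)-\Ent(\xi c_M)$ is the mutual information between the coins and $\xi c_M$. By the chain rule it equals
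\[
\sum_{k\in\mathcal K}I\big(\epsilon_k\,;\ \xi c_M,(\epsilon_j)_{j<k}\big).
\]
From $\xi c_M$ and the earlier coins one recovers $\xi(a_1),\dots,\xi(a_{k-1})$ and $\xi(a_{k+\epsilon_k})$. So the $k$-th term is at least $\EE\js(p^{a_k},p^{a_{k+1}})$, where $p^a$ is the law of $\xi(a)$ given $\xi(a_1),\dots,\xi(a_{k-1})$. The mean of $p^a$ over $a\notin\{a_1,\dots,a_{k-1}\}$ is uniform on the remaining values, and $\js(p^{a_k},p^{a_k})=0$. Averaging over $a_{k+1}$ thus gives at least $\EE\js(p^{a_k},\mathrm{unif})$. By \eqref{eq:js}, the average over all orderings is at least $cE_k/\log r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:morris}]
Let $t_2=\lceil C\gamma^{-1}\log^2r\rceil$ and $t_1=\lceil C\gamma^{-1}\log r\,\log(rt_2)\rceil$. We form $t_2$ blocks of $t_1+1$ consecutive factors. Extra factors do not increase the distance to uniform.

In one block, let $\sigma$ be the product of the first $t_1$ factors and let $\beta\circ c_M$ be the last factor. Keep $\lceil|M|/2\rceil$ pairs of $M$ and absorb the other coins into $\beta$. Then $2|M|\le r/2+1$ and $\EE|M|\ge\gamma r/8$. The block equals $\beta\circ\sigma\circ c_{\sigma^{-1}M}$. Apply Lemma~\ref{lem:half} to the factors of $\sigma^{-1}$. Given $M$, the matching $\sigma^{-1}M$ is within distance $1/(8t_2)$ of a uniform matching of the same size. We replace it by an exactly uniform one. Doing so in all blocks changes the law of the product by at most $1/8$.

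By convexity and Lemma~\ref{lem:full}, each modified block multiplies $\Ent$ by at most $1-c\gamma/\log r$. Initially $\Ent\le r\log r$. After $t_2$ blocks we have $\Ent\le1/32$, so the distance to uniform is at most $1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Conditioning on intermediate points cuts a bridge into independent bridges. The reversal of a bridge is a bridge. By Propositions~\ref{prop:shuffle} and~\ref{prop:morris}, there is $T_*\le K$ such that every bridge of duration at least $T_*$ has monodromy within $1/4$ of uniform. If two independent random bijections are within $\varepsilon_1$ and $\varepsilon_2$ of uniform, then their composition is within $2\varepsilon_1\varepsilon_2$. So the distance at time $T$ is at most $2^{-\lfloor T/T_*\rfloor}$.
\end{proof}

\section{The monodromy of \texorpdfstring{$\mathcal M_{0,m}$}{M0m}}\label{sec:M0m}

We now specialize to the scattering equations, with $d=m-3\ge2$. Let $g=\ell_0\cdots\ell_n$, and let $A(x)u$ be the left side of \eqref{eq:crit} multiplied by $g$. In this section $K=m^{O(1)}$. Together with Theorem~\ref{thm:family}, the next result proves Theorem~\ref{thm:main}(i).

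\begin{thm}\label{thm:M0m}
The scattering equations form an admissible family with $S=m^{O(1)}$.
\end{thm}

\begin{lemma}\label{lem:rigid}
Condition \textup{(A1)} holds.
\end{lemma}

\begin{proof}
Let $x'=x+sv$. Introduce two more indices $\mathsf 0,\mathsf 1$ with $x_{\mathsf0}=x'_{\mathsf0}=0$ and $x_{\mathsf1}=x'_{\mathsf1}=1$. For them, let both $v_i$ and the basis vector $e_i$ be zero. The hyperplanes are then $x_i=x_j$ for all pairs except $\{\mathsf0,\mathsf1\}$. Put $q_i=(x'_i,-v_i)\in\CC^2$. Up to a row operation of determinant $(g(x)g(x'))^d$, the column of $A_2$ indexed by $\{i,j\}$ is
\[
\frac{(e_i-e_j)\otimes(q_i-q_j)}{(x_i-x_j)(x'_i-x'_j)} .
\]
So $A_2$ is a rescaled rigidity matrix of a complete graph in the plane, with two pinned vertices.

Choose $k$ with $|v_k|=1$. The triangle $q_{\mathsf0},q_{\mathsf1},q_k$ has determinant of modulus $1$. For any other index $i$, the three triangles formed by $q_i$ and a side of this triangle have signed determinants adding up to that determinant. One of them has modulus at least $1/3$. Select the two edges joining $i$ to that side, and also the edges $\{k,\mathsf0\}$ and $\{k,\mathsf1\}$. The resulting minor is block triangular. Before rescaling it has modulus at least $3^{-d}$, and the rescaling costs a factor at most $e^{KN}$.
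\end{proof}

For (A3) we use a soft limit, as in \cite[Section~8]{KKT}, to reduce to points on a line.

\begin{lemma}\label{lem:soft}
The variety $\logdisc(\mathcal M_{0,m})$ is an irreducible hypersurface of degree at least $r$, and its general point is simple.
\end{lemma}

\begin{proof}
By (A1) with $s=0$, the triples $(u,x,[v])$ with $A_2(x,v,0)u=0$ form a projective bundle over $X\times\PP^{d-1}$, of total dimension $n-1$. The closure of its image in $\PP^n$ is $\logdisc$, which is therefore irreducible. At a double solution, $Z\to\PP^n$ is locally a double cover. So if there is one simple parameter, then $\logdisc$ is a hypersurface whose general point is simple. It suffices to find a line containing a regular parameter and at least $r$ simple ones.

Fix general exponents for the hyperplanes not involving $x_d$. Give the other $m-2$ hyperplanes the exponents $\epsilon\,y_i(w)$, where $y(w)$, $w\in\CC$, parametrizes a general line. Divide the last equation by $\epsilon$ and set $\epsilon=0$. The first $d-1$ equations become the scattering equations for $m-1$ particles. They have $(m-4)!$ non-degenerate solutions $p=(0,1,x_1,\dots,x_{d-1})$. For each of them, the last equation is $\sum_iy_i/(x_d-p_i)=0$.

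By \cite[Theorem~5.1]{KKT}, the discriminant $\nabla_p\subset\PP^{m-3}$ of this equation is an irreducible hypersurface of degree $2(m-4)$. Its general point gives one double root and $m-5$ simple roots, because the numerator of the equation is an arbitrary polynomial of degree at most $m-3$. The hypersurface $\nabla_p$ is dual to the curve $z\mapsto(1/(z-p_i))_i$. This curve passes through the $i$-th coordinate point at $z=p_i$, and through $(1:\dots:1)$ at $z=\infty$. By biduality, $\nabla_p$ determines the cross ratios of these points, and hence $p$. So the $\nabla_p$ are distinct.

For $\epsilon=0$ we thus have $2(m-4)(m-4)!\ge r$ values of $w$ with one double solution and $r-2$ non-degenerate solutions. The double solutions are isolated zeros of the $d+1$ equations $F=H=0$ in $(x,w)$, so they persist for small $\epsilon\ne0$. Their multiplicity cannot increase. The non-degenerate solutions persist as well, and so do the $r$ non-degenerate solutions at a general $w$.
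\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M0m}]
Condition (A1) is Lemma~\ref{lem:rigid}, and (A2) follows from Lemma~\ref{lem:boundary} with $\kappa=1$. By Dolan and Goddard \cite{DG}, the scattering equations are equivalent on $X$ to $d$ polynomial equations which are linear in $u$ and have degrees $1,\dots,d$ in $x$. B\'ezout's theorem on $\PP^1\times\PP^{d-1}$ bounds the count in (A4) by $r\sum_{j=1}^d1/j$.

It remains to prove (A3). By Lemma~\ref{lem:soft}, the simple parameters have area at least $r\geq 2$, and almost all of them satisfy $\eta(u)>0$. By Lemma~\ref{lem:boundary}, it suffices to show that those with $0<\eta(u)\le e^{-K}$ have area at most $1$.

Let $x$ be the double solution of such a $u$. Choose the basis $b_0,\dots,b_d$ and the ratios $t_j$ as in \eqref{eq:greedy}. For $e$ outside the basis put $y_e=u_e\ell_{b_{k(e)}}/\ell_e$, and scale $u$ so that the largest of these, say $y_{e_0}$, equals $1$. By \eqref{eq:homog},
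\[
u_e=y_e\sum_{k\le k(e)}c_{ek}\,t_{k+1}\cdots t_{k(e)},\qquad u_{b_k}=-\sum_{e\,:\,k(e)\ge k}c_{ek}\,y_e\,t_{k+1}\cdots t_{k(e)},
\]
where $e$ runs outside the basis and $c_{ek}\in\{0,\pm1\}$. This defines a chart of $Z$ with integer polynomials $P$, and there are at most $(n+2)^{d+2}$ such charts. Our point has all coordinates of modulus at most $1$, and $|u_{e_0}|\ge1$. So its depth is at most $K$. The chart is a local isomorphism there, so the Jacobian determinant $J=\det(P,\partial P/\partial t,\partial P/\partial y)$ of $[P]$ vanishes at our point. Apply Lemma~\ref{lem:res} to this $J$ and to $Q=u_F\circ P$, and sum over all charts and all $F$.
\end{proof}

We close by showing that the conclusion of Theorem~\ref{thm:main}(i) fails for polygons with few vertices.

\begin{rem}\label{rem:polygon}
By Lemma~\ref{lem:boundary}, all non-regular parameters lie in the union of $\logdisc$ and the hyperplanes $u_F=0$. This is a hypersurface $V(f)$, of degree $D\le e^K$ by B\'ezout's theorem. Fix a base point outside $V(f)$, and consider closed polygons with $k$ further vertices in $\CC^{n+1}$. If an edge meets $V(f)$, then the restriction of $f$ to that edge and its complex conjugate have vanishing resultant. These resultants define a proper real algebraic subset of $\RR^{2k(n+1)}$, cut out by one polynomial of degree $O(kD^2)$. The monodromy is constant on each component of the complement. By Warren's bound \cite{Warren}, there are at most $(CkD^2)^{2k(n+1)}$ components.

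Suppose the vertices have a joint density and the monodromy is within $1/2$ of uniform. Then it takes at least $r!/2$ values, which forces $k\ge r/m^{O(1)}$. In particular, for large $m$ random triangles do not give uniform permutations. Whether they randomize each individual solution in polynomially many steps, as Brownian loops do, remains open.
\end{rem}

\begin{thebibliography}{99}\small
\bibitem{CHY} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{Scattering equations and Kawai--Lewellen--Tye orthogonality}, Phys. Rev. D 90 (2014), 065001.
\bibitem{Dixon} J.~D.~Dixon, \emph{The probability of generating the symmetric group}, Math. Z. 110 (1969), 199--205.
\bibitem{DG} L.~Dolan and P.~Goddard, \emph{The polynomial form of the scattering equations}, J. High Energy Phys. 07 (2014), 029.
\bibitem{DHJLLS} T.~Duff, C.~Hill, A.~Jensen, K.~Lee, A.~Leykin and J.~Sommars, \emph{Solving polynomial systems via homotopy continuation and monodromy}, IMA J. Numer. Anal. 39 (2019), 1421--1446.
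\bibitem{Esterov} A.~Esterov, \emph{Galois theory for general systems of polynomial equations}, Compos. Math. 155 (2019), 229--245.
\bibitem{GT} V.~Guedj and T.~D.~T\^o, \emph{K\"ahler families of Green's functions}, arXiv:2405.17232.
\bibitem{GZ} V.~Guedj and A.~Zeriahi, \emph{Degenerate Complex Monge--Amp\`ere Equations}, EMS Tracts in Mathematics 26, 2017.
\bibitem{GPSS} B.~Guo, D.~H.~Phong, J.~Song and J.~Sturm, \emph{Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024).
\bibitem{Harris} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.
\bibitem{HRS} J.~D.~Hauenstein, J.~I.~Rodriguez and F.~Sottile, \emph{Numerical computation of Galois groups}, Found. Comput. Math. 18 (2018), 867--890.
\bibitem{Huh} J.~Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013), 1245--1266.
\bibitem{KKT} L.~Kayser, A.~Kretschmer and S.~Telen, \emph{Logarithmic discriminants of hyperplane arrangements}, arXiv:2410.11675.
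\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
\bibitem{Morris} B.~Morris, \emph{Improved mixing time bounds for the Thorp shuffle and $L$-reversal chain}, Ann. Probab. 37 (2009), 453--477.
\bibitem{OT} P.~Orlik and H.~Terao, \emph{The number of critical points of a product of powers of linear functions}, Invent. Math. 120 (1995), 1--14.
\bibitem{ST} B.~Sturmfels and S.~Telen, \emph{Likelihood equations and scattering amplitudes}, Algebr. Stat. 12 (2021), 167--186.
\bibitem{Tian} G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987), 225--246.
\bibitem{Warren} H.~E.~Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. 133 (1968), 167--178.
\bibitem{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978), 339--411.
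\end{thebibliography}

\end{document}
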